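\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\argmin}{argmin}

\title[Minimax optimality of dyadic training for TGV]{Minimax optimality of dyadic partition-based training for TGV denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
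Space-dependent weights improve total variation (TV) and total generalized variation (TGV) denoising in experiments, but little is known about the accuracy they can reach. We study this question for TGV with weights that are piecewise constant on dyadic partitions. For images that are $C^s$ away from $C^s$ edges, $1<s\le2$, we prove that a bilevel scheme using one noisy image and no clean one has mean squared error $\sigma^{2s/(s+1)}$, up to logarithms, in Gaussian noise of level $\sigma$. This is the minimax rate. An isotropic regularizer with axis-parallel cells thus matches directional methods such as wedgelets and curvelets. The reason is that $m$ cells can steer the level lines of the reconstruction to an accuracy of order $m^{-s}$. For worst-case noise, we also show that this relation between cells and accuracy is sharp up to logarithms.
\end{abstract}

\maketitle
\tableofcontents

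\section{Introduction}\label{sect:intro}

Variational denoising restores a noisy image by minimizing the sum of a fidelity term and a regularizer. Two standard regularizers are the total variation (TV) of Rudin, Osher, and Fatemi \cite{ROF} and the total generalized variation (TGV) of Bredies, Kunisch, and Pock \cite{BKP}. The result depends strongly on the weights given to the terms. Bilevel schemes learn these weights from data, either as constants \cite{DSV} or as functions on the image domain \cite{HPRS,PPRV}.

Davoli, Ferreira, Fonseca, and Iglesias \cite{DFFI} studied weights that are piecewise constant on a dyadic partition which is itself learned. They proved that optimal partitions exist, because a box constraint on the weights stops the refinement in their schemes, and they observed numerical gains over constant weights. They also asked how this stopping relates to the rapidly varying weights found numerically in \cite{Kofler}; see also \cite{Vu}. Behind that question are two quantitative ones. How accurate can denoising with dyadic weights be, and how many cells does it need?

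The usual benchmark for such questions is the class of cartoon images, which are $C^2$ away from $C^2$ edges. In white noise of level $\sigma$, the best possible mean squared error on this class is of order $\sigma^{4/3}$ (see \cite{KT,Donoho}). Up to logarithms, it is attained with dictionaries that contain elements of all orientations: wedgelets and platelets \cite{Donoho,WN}, curvelets \cite{CD}, and bandlets \cite{DLM}. For TV-type methods, the best bounds we know of for curved edges are of order $\sigma$, up to logarithms \cite{HR,ALM}. The faster rates in \cite{CG,Zhang} concern images that are constant on axis-parallel rectangles. Dyadic squares might seem unable to close this gap, since piecewise affine functions on $m$ such squares approximate an oblique edge only with squared error of order $m^{-1}$. We show that they do close it when they carry the weights of a TGV model.

Let $Q=(0,1)^2$. A \emph{dyadic weight} $\theta$ consists of a finite partition $\mathscr L$ of $Q$ into dyadic squares, called cells, and of values $\lambda_L\in(0,\infty)$ and $\alpha_{0,L},\alpha_{1,L}\in(0,\infty]$ for $L\in\mathscr L$. We denote the number of cells by $m(\theta)$. We set $\lambda:=\sum_L\lambda_L\chi_L$ and, as in \cite{DFFI}, use the lower semicontinuous weights $\omega_i(z):=\min\{\alpha_{i,L}: z\in\overline L\}$ in the regularizer. Given $f\in L^2(Q)$, consider
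\begin{equation}\label{eq:energy}
E_\theta[u,w]:=\frac12\int_Q\lambda|u-f|^2\dd z+\int_Q\omega_0\dd|Du-w|+\int_Q\omega_1\dd|\Ecal w|
\end{equation}
for $(u,w)\in BV(Q)\times BD(Q)$. Minimizers exist and share the same first component (see Section~\ref{sect:glo}), which we denote by $u_\theta[f]$. Infinite values impose $Du=w$ or $\Ecal w=0$. These are the two limiting regimes of TGV studied in \cite{PV,DFFI}.

We work with the following images. Here and below, $1<s\le2$, $A\ge2$, and $\|\varphi\|_{C^s}$ is the sum of $\sup|\varphi|$, $\sup|\nabla\varphi|$, and the $(s-1)$-H\"older seminorm of $\nabla\varphi$.

\begin{definition}[cartoon images]\label{def:class}
We write $u_c\in\mathcal C^s(A)$ if there is a set $\Gamma\subset\overline Q$, the union of at most $A$ arcs $\Gamma_i$, such that:
\begin{itemize}
\item[(i)] after possibly exchanging the coordinates, $\Gamma_i$ is the graph of a function $\gamma$ on a compact interval, with $\|\gamma\|_{C^s}\le A$;
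\item[(ii)] $\dist\big(z,\partial Q\cup\bigcup_{j\ne i}\Gamma_j\big)\ge\dist(z,V_i)/A$ for $z\in\Gamma_i$, where $V_i$ is the set of endpoints of $\Gamma_i$;
\item[(iii)] on each component of $Q\setminus\Gamma$, $u_c$ agrees with a function $\varphi$ such that $\|\varphi\|_{C^s(\R^2)}\le A$.
\end{itemize}
\end{definition}

Closed edges, corners, transversal junctions, and edges along which the contrast vanishes are all allowed.

We observe the white noise model through its pixel averages. Fix a power of two $h\in[\sigma^4,\sigma^{4/3}]$, call the dyadic squares of side $h$ pixels, and let $\Pi_h$ denote averaging on pixels. The noisy image is
\[
u_\eta:=\Pi_hu_c+\sigma\xi,\qquad \xi:=h^{-1}\sum_{P\text{ pixel}}\xi_P\chi_P,
\]
where the $\xi_P$ are independent standard Gaussian variables and $\sigma$ is known. The upper bound on $h$ keeps the pixelization error below the rate we aim at. To obtain a training pair without a clean image, we use a classical device \cite{Nem,Pang}. We draw an independent copy $\xi'$ of $\xi$ and form the two independent images $f_\pm:=u_\eta\pm\sigma\xi'$.

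Let $\mathscr W_\sigma$ be the set of dyadic weights whose finite values are powers of two in $[\sigma^{15},1]$. Let $n\le 2+15\log_2(1/\sigma)$ be the number of allowed values, $\infty$ included, and set $\varrho:=32\sigma^2\log(6n^3)$.

\medskip
\noindent$(\mathscr{LS})_\sigma$ \textbf{Penalized dyadic TGV learning scheme}
\begin{itemize}[leftmargin=20mm]
\item[\textbf{Level 2.}] (weighted denoising) For $\theta\in\mathscr W_\sigma$, find $u_\theta[f_+]$.
\item[\textbf{Level 1.}] (choice of the partition and of the weights) Find
\[
\theta^*\in\argmin\Big\{\int_Q|f_--u_\theta[f_+]|^2\dd z+\varrho\,m(\theta):\ \theta\in\mathscr W_\sigma\Big\},
\]
and set $u^*:=u_{\theta^*}[f_+]$.
\end{itemize}
The minimum exists because only finitely many $\theta\in\mathscr W_\sigma$ have a given number of cells. Ties are broken by a fixed enumeration. The scheme does not depend on $s$ or $A$. Our main result is the following.

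\begin{theorem}[Minimax optimality of $(\mathscr{LS})_\sigma$]\label{thm:minimax}
There are $C,\sigma_0>0$, depending only on $s$ and $A$, such that
\[
\EE\Big[\|u^*-u_c\|_{L^2(Q)}^2+\sigma^2m(\theta^*)\Big]\le C\sigma^{\frac{2s}{s+1}}|\log\sigma|^3
\]
for all $\sigma\in(0,\sigma_0)$ and all $u_c\in\mathcal C^s(A)$.
\end{theorem}

No estimator has a better exponent, since $c\,\sigma^{2s/(s+1)}$ is the classical minimax lower bound already for images without edges (see \cite{KT,Tsy}). For $s=2$, the rate is $\sigma^{4/3}$.

Theorem~\ref{thm:minimax} rests on a deterministic result, which also addresses the number of cells. Let $\langle\eta\rangle_L$ be the $L^2(L)$-projection of $\eta$ onto affine functions. In the spirit of multiresolution criteria \cite{Hotz}, we measure noise by
\[
\|\eta\|_*:=\sup\big\{\|\langle\eta\rangle_L\|_{L^2(L)}: L\subset Q\text{ a dyadic square}\big\}.
\]
We set $\mathscr N_\tau:=\{\eta\in L^2(Q):\|\eta\|_*\le\tau,\ \|\eta\|_{L^2(Q)}\le\tau^{-4}\}$. The Gaussian noise above belongs to $\mathscr N_\tau$ with high probability when $\tau=20\sigma|\log\sigma|^{1/2}$. The worst-case error of a weight is
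\[
\Err_\tau(\theta,u_c):=\sup_{\eta\in\mathscr N_\tau}\|u_\theta[u_c+\eta]-u_c\|^2_{L^2(Q)}.
\]

\begin{theorem}[Number of cells versus accuracy]\label{thm:cells}
Let $\tau\in(0,\frac14)$.
\begin{itemize}
\item[(a)] There are $C$ and $\mu_0$, depending only on $s$ and $A$, such that for every $u_c\in\mathcal C^s(A)$ and every $\mu$ with $\mu_0\le\mu\le\tau^{-2/(s+1)}$ there is $\theta\in\mathscr W_\tau$ with
\[
m(\theta)\le C\mu\log\mu\qquad\text{and}\qquad\Err_\tau(\theta,u_c)\le C\mu^{-s}(\log\mu)^2.
\]
\item[(b)] For $K\ge1$, there is $c=c(s,K)>0$ with the following property. For every $m\in\mathbb N$, there is $u_c\in\mathcal C^s(A)$ such that
\[
\Err_\tau(\theta,u_c)\ge c\min\big\{\tau,\ (m\log(m/\tau))^{-s}\big\}
\]
for every dyadic weight $\theta$ with at most $m$ cells whose finite values lie in $[\tau^K,\tau^{-K}]$.
\end{itemize}
\end{theorem}

Up to logarithms, the best worst-case error with $m$ cells is therefore $m^{-s}$ for $\tau^{-1/s}\le m\le\tau^{-2/(s+1)}$. For $s=2$, constant weights cannot do better than $\tau$, even if they are tuned with knowledge of $u_c$, whereas $\tau^{-2/3}$ cells are necessary and sufficient to reach $\tau^{4/3}$. In this sense, ever finer variations of the weights become useful as the noise decreases.

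\begin{remark}[scope]
\textbf{(i)} The schemes in \cite{DFFI} weight either the fidelity or the regularizer, and fix the value on each cell by a separate local problem. Here both terms are weighted and all values are optimized jointly. We claim no rate for the cell-by-cell rule, and there is no conflict with the stopping theorem proved for it.
\textbf{(ii)} In Theorem~\ref{thm:minimax}, the value $\infty$ may be replaced by a large finite number (Remark~\ref{rmk:finite}).
\textbf{(iii)} Theorem~\ref{thm:cells}(b) concerns worst-case noise. It is not a lower bound for constant weights in Gaussian noise.
\end{remark}

The main idea is as follows. We cover each edge by a corridor of dyadic squares, in which the fidelity is almost switched off and TGV acts as TV. As in TV inpainting \cite{CS}, level lines in the corridor are then nearly straight. The corridor has width of order $\ell$, but it is pinched almost to a point at \emph{gates} placed on the edge at distance $\ell$ from one another. A pinch costs only $O(|\log\ell|)$ squares. The level lines must pass through the gates, so they follow an inscribed polygon, which is within $O(\ell^s)$ of the edge. Thus the partition only has to encode points, and the minimization supplies the oblique segments between them. Across an edge, our first-order weight has a high--low--high profile, as was observed for learned weights in \cite{Vu}. The selection step in Level~1 is analyzed by the standard argument of Gaussian model selection \cite{BM}.

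Several questions remain open. Level~1 is an exhaustive search, and we do not know an efficient algorithm for it. We also do not know whether weights in only one of the two terms suffice, or what happens in three dimensions, where minimal surfaces cannot be pinned at points.

Section~\ref{sect:glo} fixes the notation and recalls the tools we use. Section~\ref{sect:model} contains the construction and the proof of Theorem~\ref{thm:cells}(a). Theorems~\ref{thm:minimax} and \ref{thm:cells}(b) are proved in Section~\ref{sect:scheme}.

\section{Glossary}\label{sect:glo}

Points are written $z=(x,y)$. Dyadic squares are open, partitions are understood up to null sets, and $r_L$ is the side of a square $L$. We abbreviate $\|\cdot\|:=\|\cdot\|_{L^2(Q)}$. Unless stated otherwise, the constants $c,C>0$ depend only on $s$ and $A$, and may change from line to line. Expanding in an orthonormal basis of affine functions gives
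\begin{equation}\label{eq:projL1}
\|\langle\zeta\rangle_L\|_{L^2(L)}\le Cr_L^{-1}\|\zeta\|_{L^1(L)}.
\end{equation}

We use three facts on $BV$ (see \cite{AFP}). If $Z\in BV(\R^2)$ has support of diameter at most $r$ and $e$ is a unit vector, then
\begin{equation}\label{eq:sob}
\|Z\|_{L^2(\R^2)}\le|DZ|(\R^2),\qquad\|Z\|_{L^1(\R^2)}\le r\,|e\cdot DZ|(\R^2).
\end{equation}
If $u\in BV(Q)$ and $\phi$ is the projection of $\R$ onto a closed interval, possibly unbounded, the coarea formula gives the identity of measures
\begin{equation}\label{eq:coarea}
|Du|=|D\phi(u)|+|D(u-\phi(u))|.
\end{equation}

The space $BD(Q)$ consists of the integrable fields $w$ whose symmetrized gradient $\Ecal w$ is a finite measure (see \cite{Temam}). On a connected open set, $\Ecal w=0$ if and only if $w$ is rigid, that is, $w(z)=c+Wz$ with $W$ skew-symmetric. For each $w\in BD(Q)$, there is a rigid field $w_0$ with
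\begin{equation}\label{eq:korn}
\|w-w_0\|\le C|\Ecal w|(Q).
\end{equation}
If $P$ is an open parallelogram of diameter $r$ and $D^2g$ is a finite measure on $P$, then (see \cite{Dem})
\begin{gather}
\|g-\langle g\rangle_P\|_{L^2(P)}\le Cr|D^2g|(P),\label{eq:BH1}\\
\|g\|_{L^\infty(P)}+r^{-1}\|\nabla g\|_{L^1(P)}\le C\big(r^{-1}\|g\|_{L^2(P)}+|D^2g|(P)\big),\label{eq:BH2}
\end{gather}
with constants depending only on the shape of $P$.

The energy \eqref{eq:energy} has a minimizer by the direct method. Indeed, the weights are bounded below, the functions $\omega_i$ are lower semicontinuous, and
\[
|Du|(Q)+\|w\|_{L^1(Q)}\le C\big(\|u\|+|Du-w|(Q)+|\Ecal w|(Q)\big)
\]
by \cite{BV}. Convexity gives
\begin{equation}\label{eq:strong}
E_\theta[u,w]\ge\min E_\theta+\frac12\int_Q\lambda|u-u_\theta[f]|^2\dd z .
\end{equation}
In particular, $u_\theta[f]$ is unique. Being a proximal map, $f\mapsto u_\theta[f]$ is nonexpansive in $L^2(Q;\lambda\dd z)$.

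Finally, a dyadic partition with $m$ cells is a quadtree with $(4m-1)/3$ nodes, and is determined by one bit per node. Hence there are at most $3^m$ such partitions.

\section{Analysis of the weighted-TGV model}\label{sect:model}

This section concerns Level~2. We prove the following statement, which implies Theorem~\ref{thm:cells}(a).

\begin{proposition}\label{prop:main}
There is $b_0=b_0(s,A)>0$ with the following property. Let $b\le b_0$ and $N\ge1$ be powers of two, and let $u_c\in\mathcal C^s(A)$. Then there is a dyadic weight $\theta$ with $m(\theta)\le Cb^{-2}|\log b|$, whose finite values are powers of two in $[b^{12}N^{-2},1]$, such that
\[
\|u_\theta[u_c+\eta]-u_c\|^2\le Cb^{2s}|\log b|^2\qquad\text{whenever }\|\eta\|_*\le b^{s+1}\text{ and }\|\eta\|\le N.
\]
\end{proposition}

Throughout, $b$ is as small as needed in terms of $s$ and $A$. We first estimate the effect of the noise on functions with bounded Hessian.

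\begin{lemma}\label{lem:noise}
There is an absolute constant $C_0\ge1$ such that
\[
\Big|\int_L\eta g\dd z\Big|\le\|\eta\|_*\big(\|g\|_{L^2(L)}+C_0r_L|D^2g|(L)\big)
\]
for every dyadic square $L$, every $\eta\in L^2(Q)$, and every $g$ with $|D^2g|(L)<\infty$.
\end{lemma}

\begin{proof}
For a dyadic square $L'\subseteq L$, let $g_{L'}$ be the projection of $(g-\langle g\rangle_{L'})\chi_{L'}$ onto the functions that are affine on each of the four children of $L'$ and vanish elsewhere. Then $g=\langle g\rangle_L+\sum_{L'}g_{L'}$ in $L^2(L)$. The first term contributes at most $\|\eta\|_*\|g\|_{L^2(L)}$. By \eqref{eq:BH1},
\[
\Big|\int\eta g_{L'}\dd z\Big|\le2\|\eta\|_*\|g_{L'}\|\le C\|\eta\|_*\,r_{L'}|D^2g|(L').
\]
Summing generation by generation gives $\sum_{L'}r_{L'}|D^2g|(L')\le2r_L|D^2g|(L)$.
\end{proof}

\subsection{Construction of the weights}\label{sect:constr}

We set
\[
\ell:=b^2,\qquad\delta:=\ell^4,\qquad\kappa:=\ell^4N^{-2},
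\]
and we let $\beta$ be the power of two in $[2C_0b^{s+2},4C_0b^{s+2})$. We also put $K_1:=10A$ and $K_0:=4AK_1$.

Consider an arc $\Gamma_i=\{(x,\gamma(x)):a\le x\le a'\}$, exchanging the coordinates if necessary. If $[a+K_0\ell,a'-K_0\ell]$ contains fewer than two points of $\ell\mathbb Z$, the arc receives no corridor. Otherwise, let $p$ and $q$ be the first and the last of these points. The \emph{gates} of the arc are the points $(x,\gamma(x))$ with $x\in\ell\mathbb Z\cap[p,q]$.

Divide each interval $[j\ell,(j+1)\ell]\subset[p,q]$ into consecutive closed dyadic intervals $I$ of lengths
\[
\delta,\ \delta,\ 2\delta,\ 4\delta,\ \dots,\ \ell/4,\ \ell/4,\ \dots,\ 4\delta,\ 2\delta,\ \delta,\ \delta .
\]
In terms of the $1$-Lipschitz function $\rho(x):=\max\{\delta,\dist(x,\ell\mathbb Z)\}$, we have
\begin{equation}\label{eq:whitney}
|I|\le\rho(x)\le2|I|\qquad\text{for }x\in I.
\end{equation}
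Let $H_I=[\gamma_I^-,\gamma_I^+]$ be the union of the closed dyadic intervals of length $|I|$ whose distance from $\gamma(I)$ is at most $|I|$. Then
\begin{equation}\label{eq:height}
|I|\le\pm\big(\gamma_I^\pm-\gamma(x)\big)\le(A+2)|I|\qquad\text{for }x\in I.
\end{equation}

The \emph{corridor} $S_i$ is the interior of $\bigcup_II\times H_I$. It is connected and contains the part of $\Gamma_i$ over $(p,q)$. Its \emph{beads} are the nonempty sets $D=S_i\cap\{j\ell<x<(j+1)\ell\}$. To its left end we attach the \emph{plate} $R_i:=[p-\delta,p]\times H_{[p,p+\delta]}$, whose role will be to force the field $w$ to be constant on $S_i$. We write
\[
S:=\bigcup_iS_i,\qquad\Omega:=Q\setminus\overline S .
\]

For a bead $D$ with left gate $z_D$, let $U_D$ be the open disc of radius $K_1\ell$ centered at $z_D$. It contains the $4\ell$-neighborhood of $D$. By Definition~\ref{def:class}(ii), $z_D$ has distance at least $4K_1\ell$ from $\partial Q$ and from the other arcs. Hence $U_D\subset Q$, $U_D$ meets no other arc, and discs that belong to different arcs are disjoint. Each point lies in at most $C$ discs. There are at most $C/\ell$ beads, and each has area at least $c\ell^2$ and perimeter at most $C\ell$.

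Each rectangle $I\times H_I$ consists of dyadic squares of side $|I|$, and each plate of dyadic squares of side $\delta$. These \emph{selected} squares are pairwise disjoint. Let $\mathscr L$ be the coarsest dyadic partition having all of them as cells, and define $\theta$ by
\begin{equation}\label{eq:weights}
(\lambda_L,\alpha_{0,L},\alpha_{1,L}):=
\begin{cases}
(\kappa\beta,\ \beta,\ \infty)&\text{if $L$ lies in a corridor},\\
(1,\ \infty,\ \infty)&\text{if $L$ lies in a plate},\\
(1,\ \infty,\ \beta)&\text{otherwise}.
\end{cases}
\end{equation}
Since $b^4\le\beta\le1$, the finite values lie in $[b^{12}N^{-2},1]$. We have $\omega_0=\infty$ in $\Omega$ and $\omega_0=\beta$ on $\overline S$. Moreover, $\omega_1=\infty$ in the interior of each set $\overline{S_i}\cup R_i$, and $\omega_1=\beta$ elsewhere.

\begin{lemma}\label{lem:geom}
The following statements hold.
\begin{itemize}
\item[(i)] $m(\theta)\le C\ell^{-1}|\log\ell|$.
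\item[(ii)] There is an open parallelogram $P_0$, depending only on $A$, with the following property. For each bead $D$, almost every $z\in\Omega$ with $\dist(z,D)<\delta$ lies in a parallelogram that is congruent to $\ell P_0$ and contained in $\Omega\cap U_D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The partition is obtained by splitting exactly the strict ancestors of the selected squares, and each splitting adds three cells. By \eqref{eq:whitney} and \eqref{eq:height}, a selected square of side $r$ is within distance $Cr$ of a gate. The same then holds for every ancestor, with its own side $r$. So there are at most $C$ ancestors per gate in each of the $\log_2(1/\delta)$ generations, and there are at most $C/\ell$ gates.

(ii) Let $P_0$ be spanned by $(0,1)$ and $(\vartheta,1)$, where $\vartheta:=1/(6A+10)$. It suffices to find a closed copy of $\ell P_0$ that has $z=(x,y)$ as a vertex and misses $\overline{S_i}$. Such a copy lies in $\Omega\cap U_D$, and a small translate of it contains $z$ in its interior. If $x<p$ or $x>q$, we take a copy contained in $\{x<p\}$ or $\{x>q\}$.

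Otherwise, discarding a null set and using symmetry, we may assume that $x$ lies in the interior of the left half of an interval $I$ and that $y>\gamma_I^+$. The points of $z+\ell\overline{P_0}$ have the form $(x+d,y+t)$ with $0\le d\le\vartheta t$. If $d<|I|/2$, such a point lies above $I\times H_I$. If $d\ge|I|/2$, then by \eqref{eq:whitney} any interval $I'$ containing $x+d$ satisfies $|I'|\le\rho(x)+d\le5d$. By \eqref{eq:height},
\[
\gamma^+_{I'}\le\gamma(x)+Ad+5(A+2)d=\gamma(x)+d/\vartheta<y+t .
\]
In both cases the point is outside $\overline{S_i}$.
\end{proof}

\subsection{The estimate away from the edges}\label{sect:bulk}

We first build a competitor. On each component of $Q\setminus\Gamma$, replace the function $\varphi$ of Definition~\ref{def:class}(iii) by its convolution with a radial mollifier of radius $b$. The resulting function $v_0$ satisfies
\[
|v_0-u_c|\le Cb^s,\qquad|v_0|+|\nabla v_0|\le C,\qquad|\nabla^2v_0|\le Cb^{s-2}\qquad\text{in }Q\setminus\Gamma .
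\]
The set $\Gamma\setminus S$ and the plates lie within distance $K_2\ell$ of $V:=\bigcup_iV_i$, for some $K_2=K_2(A)$. Take a smooth cut-off $\chi$, with values in $[0,1]$, that vanishes within distance $2K_2\ell$ of $V$, equals $1$ beyond distance $3K_2\ell$, and satisfies $\ell|\nabla\chi|+\ell^2|\nabla^2\chi|\le C$. Call a bead $D$ \emph{exceptional} if $\chi\not\equiv1$ on $U_D$. There are at most $C$ exceptional beads.

The function $v:=\chi v_0$ belongs to $BV(Q)$, is smooth near $Q\setminus S$, and vanishes near the plates. Since $|\{\chi\ne1\}|\le C\ell^2\le Cb^{2s}$, we have
\begin{equation}\label{eq:v}
\|v-u_c\|\le Cb^s,\qquad|D^2v|(\Omega)\le Cb^{s-2},\qquad|Dv|(S)+\int_{\partial S}|\nabla v|\dd\mathcal H^1\le C.
\end{equation}
For the last integral, note that $|\nabla v|\le C/\ell$ on the exceptional beads and $|\nabla v|\le C$ on the others. The field $w_v:=\chi_\Omega\nabla v$ equals $Dv$ where $\omega_0=\infty$, and vanishes on the open set where $\omega_1=\infty$. By \eqref{eq:v},
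\begin{equation}\label{eq:Rv}
\int_Q\omega_0\dd|Dv-w_v|+\int_Q\omega_1\dd|\Ecal w_v|\le C\beta b^{s-2}\le Cb^{2s}.
\end{equation}

Now fix $\eta$ as in Proposition~\ref{prop:main}. Let $(\hat u,\hat w)$ minimize $E_\theta$ with datum $f:=u_c+\eta$, and set
\[
g:=\hat u-v,\qquad B:=b^{s-2}|\log b| .
\]
Note that $1\le B\le\ell^{-1}$ and $\ell^2B^2=b^{2s}|\log b|^2$.

\begin{lemma}\label{lem:bulk}
The field $\hat w$ is constant on each corridor, and
\[
\|g\|^2_{L^2(\Omega)}\le Cb^{2s}|\log b|,\qquad|D^2g|(\Omega)+\|\hat w\|\le CB.
\]
\end{lemma}

\begin{proof}
Since the energy is finite, $\hat w$ is rigid in the interior of $\overline{S_i}\cup R_i$, which is connected. In the interior of $R_i$ it is also a gradient, so its skew-symmetric part vanishes. This proves the first claim.

In $\Omega$ we have $D\hat u=\hat w$, and thus $D^2\hat u=\Ecal\hat w$. Consequently,
\begin{equation}\label{eq:D2g}
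|D^2g|(\Omega)\le|\Ecal\hat w|(Q)+Cb^{s-2}.
\end{equation}
Expanding the inequality $E_\theta[\hat u,\hat w]\le E_\theta[v,w_v]$ and using \eqref{eq:Rv}, we obtain
\[
\frac12\int_Q\lambda g^2\dd z+\beta|\Ecal\hat w|(Q)\le Cb^{2s}+\int_Q\lambda(f-v)g\dd z .
\]
The part of the last integral over $S$ is at most $\frac12\int_S\lambda g^2\dd z+\kappa\beta\|f-v\|^2$, and $\kappa\beta\|f-v\|^2\le C\beta\le Cb^{2s}$.

To treat the part over $\Omega$, we subdivide the cells of side larger than $b$ into squares of side $b$. By Lemma~\ref{lem:geom}(i), $\Omega$ is then tiled by at most $Cb^{-2}|\log b|$ dyadic squares of side at most $b$. We apply Lemma~\ref{lem:noise} on each of them. With the Cauchy--Schwarz inequality and \eqref{eq:v}, this gives
\[
\int_\Omega(f-v)g\dd z\le Cb^s|\log b|^{1/2}\|g\|_{L^2(\Omega)}+C_0b^{s+2}|D^2g|(\Omega).
\]
Since $C_0b^{s+2}\le\beta/2$, Young's inequality and \eqref{eq:D2g} yield
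\[
\|g\|_{L^2(\Omega)}^2+\beta|\Ecal\hat w|(Q)\le Cb^{2s}|\log b| .
\]
In particular, $|\Ecal\hat w|(Q)+|D^2g|(\Omega)\le CB$.

It remains to bound $\|\hat w\|$. The set $\Gamma$ meets at most $C/r$ of the $r^{-2}$ closed dyadic squares of side $r$, and $S$ lies within distance $C\ell$ of $\Gamma$. Hence $\Omega$ contains a square $L_0$ with $r_{L_0}\ge c$. By \eqref{eq:BH2}, $\|\hat w\|_{L^1(L_0)}=\|\nabla\hat u\|_{L^1(L_0)}\le CB$. The rigid field $w_0$ in \eqref{eq:korn} therefore satisfies $\|w_0\|\le C\|w_0\|_{L^1(L_0)}\le CB$, and so $\|\hat w\|\le CB$.
\end{proof}

For a bead $D$, let $c_D$ be the value of $\hat w$ on its corridor, and set
\[
e_D:=\ell^{-1}\|g\|_{L^2(\Omega\cap U_D)}+|D^2g|(\Omega\cap U_D).
\]
By Lemma~\ref{lem:geom}(ii) and \eqref{eq:BH2},
\begin{equation}\label{eq:sup}
|g|\le Ce_D\quad\text{a.e. in }\{z\in\Omega:\dist(z,D)<\delta\}.
\end{equation}
It is essential that this bound holds up to the gates. The bounded overlap of the discs, the bound $|D|\ge c\ell^2$, and Lemma~\ref{lem:bulk} give
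\begin{equation}\label{eq:sums}
\sum_D\big(e_D^2+\ell^2|c_D|^2\big)\le C\Big(\ell^{-2}\|g\|^2_{L^2(\Omega)}+\big(|D^2g|(\Omega)\big)^2+\|\hat w\|^2\Big)\le CB^2 .
\end{equation}

\subsection{The estimate inside the corridors}\label{sect:corr}

The energy estimate says little about $g$ in $S$, where $\lambda$ is very small. We now use the local minimality of $\hat u$ to show that, in a bead of area comparable to $\ell^2$, the misplacement of the edge costs only $O(\ell^{s+1})$.

\begin{lemma}\label{lem:bead}
Let $\iota_D:=1$ if $D$ is exceptional and $\iota_D:=0$ otherwise. For every bead $D$,
\[
\int_Dg^2\dd z\le C\ell^{s+1}+C\ell^2\big(e_D^2+\ell^2|c_D|^2+\iota_D\big).
\]
\end{lemma}

\begin{proof}
Let $S_i$ be the corridor containing $D$. We subtract the linear function $z\mapsto c_D\cdot z$ from $\hat u$, $v$, and $f$, and call the results $\tilde u$, $\tilde v$, and $\tilde f$. Then $D\hat u-\hat w=D\tilde u$ on $\overline{S_i}$. If $Z\in BV(Q)$ vanishes outside $S_i$, comparing $(\hat u,\hat w)$ with $(\hat u-Z,\hat w)$ and dividing by $\beta$ gives
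\begin{equation}\label{eq:min}
|D\tilde u|(\overline{S_i})\le|D(\tilde u-Z)|(\overline{S_i})+\kappa\int_{S_i}Z\Big(\tilde f-\tilde u+\frac Z2\Big)\dd z .
\end{equation}
We proceed in three steps.

\smallskip
\emph{Step 1. We bound $\tilde u$ in $S_i$ and localize \eqref{eq:min} to $D$.}
By \eqref{eq:sup}, \eqref{eq:sums}, and $B\le\ell^{-1}$, both $|c_D|$ and the exterior trace of $|\tilde u|$ on $\partial S_i$ are bounded by $T:=C\ell^{-2}$. Take $Z:=(\tilde u-T)^+\chi_{S_i}$. The exterior trace of $(\tilde u-T)^+$ vanishes, so $DZ=D(\tilde u-T)^+$ on $\overline{S_i}$. By \eqref{eq:coarea} and \eqref{eq:min},
\[
|DZ|(\R^2)\le\kappa\|\tilde f\|\,\|Z\|\le C\kappa(N+T)\|Z\|\le C\ell^2\|Z\| .
\]
In view of \eqref{eq:sob}, $Z=0$. Arguing in the same way from below, we get $|\tilde u|\le T$ in $S_i$.

Let $\Sigma=\{j\ell<x<(j+1)\ell\}$ be the strip containing $D$, and let $F:=\overline D\cap\Sigma$. The set $\partial D\cap\Sigma$ consists of an upper and a lower staircase, while $\overline D\setminus F$ consists of two segments of length at most $C\delta$. If $Z\in BV(Q)$ is bounded and vanishes outside $D$, then
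\begin{equation}\label{eq:gate}
|DZ|(\R^2\setminus F)\le C\delta\|Z\|_{L^\infty}.
\end{equation}
If moreover $\|Z\|_{L^\infty}\le CT$, then \eqref{eq:min} implies
\begin{equation}\label{eq:local}
|D\tilde u|(F)\le|D(\tilde u-Z)|(F)+C\delta\|Z\|_{L^\infty}+C\ell^2\|Z\| .
\end{equation}

\smallskip
\emph{Step 2. We show that $\tilde u$ essentially stays between its boundary values.}
If $D$ is not exceptional, $v$ is Lipschitz on each of the two parts into which $\Gamma_i$ divides $U_D\cap\Sigma$. Let $a^+$ and $a^-$ be the limits of $\tilde v$ at $z_D$ from the upper and from the lower part. If $D$ is exceptional, let $a^+=a^-:=-c_D\cdot z_D$. In both cases, $|a^+-a^-|\le C$ and $|a^\pm|\le CT$. Set
\[
\eps:=C\big(e_D+\ell+\ell|c_D|+\iota_D\big)
\]
with $C$ large. Then $|\tilde v-a^\pm|\le\eps$ in $D\cap\{\pm(y-\gamma(x))>0\}$. By \eqref{eq:sup}, the exterior trace of $\tilde u$ is within $\eps$ of $a^+$ on the upper staircase, and within $\eps$ of $a^-$ on the lower one. Define
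\[
O^+:=\big(\tilde u-\max\{a^+,a^-\}-\eps\big)^+\chi_D,\qquad O^-:=\big(\min\{a^+,a^-\}-\eps-\tilde u\big)^+\chi_D .
\]
The two positive parts have zero exterior trace on the staircases. Thus \eqref{eq:coarea}, \eqref{eq:gate}, and \eqref{eq:local} with $Z=\pm O^\pm$ give $|DO^\pm|(\R^2)\le C\delta T+C\ell^2\|O^\pm\|$. By \eqref{eq:sob},
\begin{equation}\label{eq:over}
\|O^\pm\|\le C\delta T\le C\ell^2 .
\end{equation}
If $|a^+-a^-|\le2\eps$, then $|g|=|\tilde u-\tilde v|\le4\eps+O^++O^-$ in $D$. The lemma follows in this case, because $\ell^4\le\ell^{s+1}$.

\smallskip
\emph{Step 3. We locate the jump when $|a^+-a^-|>2\eps$.}
By symmetry, assume $a^+>a^-$. Let $\phi$ be the projection onto $[a^-+\eps,a^+-\eps]$, and let $J\le C$ be the length of this interval. Define in $\Sigma$
\[
\psi:=a^-+\eps+J\chi_{\{y>\gamma(x)\}},\qquad Z:=(\phi(\tilde u)-\psi)\chi_D,\qquad Y:=\psi+Z .
\]
Then $|Z|\le J$. The functions $Y$ and $\phi(\tilde u)$ agree in $D$ and have the same exterior traces on the staircases. Hence, on $F$,
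\[
DY=D\phi(\tilde u),\qquad D(\tilde u-Z)=D(\tilde u-\phi(\tilde u))+D\psi .
\]
By \eqref{eq:coarea} and \eqref{eq:local}, it follows that $|DY|(F)\le|D\psi|(F)+CJ\ell^3$.

Consider the chord joining the two gates of $D$. Let $\ell'\le C\ell$ be its length, $e$ its direction, and $\nu$ its upward unit normal. Over the bead, the unit tangent of $\Gamma_i$ differs from $e$ by at most $C\ell^{s-1}$. Therefore
\[
|D\psi|(F)\le J(\ell'+C\ell^{2s-1}),\qquad\nu\cdot D\psi(F)=J\ell',\qquad|e\cdot D\psi|(F)\le CJ\ell^s .
\]
Since $DZ(\R^2)=0$, \eqref{eq:gate} gives $|\nu\cdot DZ(F)|\le CJ\delta$. As $\delta\le\ell^3\le\ell^{2s-1}$, we conclude that
\[
|DY|(F)\le CJ\ell,\qquad|DY|(F)-\nu\cdot DY(F)\le CJ\ell^{2s-1}.
\]
Every unit vector $\mathbf n$ satisfies $(e\cdot\mathbf n)^2\le2(1-\nu\cdot\mathbf n)$. Applying this to the density of $DY$ with respect to $|DY|$, and using the Cauchy--Schwarz inequality, we find
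\[
|e\cdot DY|(F)\le C\big(J\ell\cdot J\ell^{2s-1}\big)^{1/2}=CJ\ell^s .
\]
Hence $|e\cdot DZ|(\R^2)\le CJ\ell^s$, and the second inequality in \eqref{eq:sob} yields
\[
\|Z\|^2\le J\|Z\|_{L^1(\R^2)}\le C\ell^{s+1}.
\]
Finally, $|g|\le|Z|+4\eps+O^++O^-$ in $D$. Together with \eqref{eq:over}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The weight \eqref{eq:weights} does not depend on $\eta$, and Lemma~\ref{lem:geom}(i) bounds its number of cells. Summing Lemma~\ref{lem:bead} over the at most $C/\ell$ beads and using \eqref{eq:sums}, we get
\[
\int_Sg^2\dd z\le C\big(\ell^s+\ell^2B^2+\ell^2\big)\le Cb^{2s}|\log b|^2 .
\]
The claim follows from this bound, Lemma~\ref{lem:bulk}, and \eqref{eq:v}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}(a)]
Apply Proposition~\ref{prop:main} with the powers of two $b\in[\mu^{-1/2},2\mu^{-1/2})$ and $N\in[\tau^{-4},2\tau^{-4})$. Since $b^{s+1}\ge\tau$, it covers every $\eta\in\mathscr N_\tau$. Moreover, $b^2\ge\tau$, so $b^{12}N^{-2}\ge\tau^{14}/4\ge\tau^{15}$. Thus $\theta\in\mathscr W_\tau$.
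\end{proof}

\section{Analysis of the learning scheme \texorpdfstring{$(\mathscr{LS})_\sigma$}{LS}}\label{sect:scheme}

\subsection{On Level 1}

Write $\bar u:=\Pi_hu_c$ and $\eta_\pm:=f_\pm-\bar u=\sigma(\xi\pm\xi')$. These two Gaussian fields are uncorrelated, hence independent. If $\|\varphi\|\le1$, then $\int_Q\eta_\pm\varphi\dd z$ is a centered Gaussian variable of variance at most $2\sigma^2$. So
\begin{equation}\label{eq:tail}
\mathbb P\Big(\int_Q\eta_\pm\varphi\dd z>t\Big)\le e^{-t^2/(4\sigma^2)}\qquad\text{for }t>0 .
\end{equation}
The next lemma is a standard oracle inequality (cf.\ \cite{BM}). We include its short proof.

\begin{lemma}\label{lem:oracle}
Almost surely,
\[
\EE\Big[\|u^*-\bar u\|^2+\varrho\,m(\theta^*)\,\Big|\,f_+\Big]\le\inf_{\theta\in\mathscr W_\sigma}\Big\{3\|u_\theta[f_+]-\bar u\|^2+2\varrho\,m(\theta)\Big\}+32\sigma^2 .
\]
\end{lemma}

\begin{proof}
We condition on $f_+$, write $u_\theta:=u_\theta[f_+]$, and fix $\theta$. For $\theta'\in\mathscr W_\sigma$, let $X_{\theta'}$ be the positive part of $\int_Q\eta_-(u_{\theta'}-u_\theta)\dd z/\|u_{\theta'}-u_\theta\|$, with $0/0:=0$. The minimality of $\theta^*$ gives
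\[
\|u^*-\bar u\|^2+\varrho\,m(\theta^*)\le\|u_\theta-\bar u\|^2+\varrho\,m(\theta)+2X_{\theta^*}\|u^*-u_\theta\| .
\]
The last term is at most $4X_{\theta^*}^2+\frac12\|u^*-\bar u\|^2+\frac12\|u_\theta-\bar u\|^2$. Therefore
\[
\|u^*-\bar u\|^2+\varrho\,m(\theta^*)\le3\|u_\theta-\bar u\|^2+2\varrho\,m(\theta)+X,\qquad X:=\sup_{\theta'}\big(8X_{\theta'}^2-\varrho\,m(\theta')\big)^+ .
\]
At most $(3n^3)^m$ elements of $\mathscr W_\sigma$ have $m$ cells. By \eqref{eq:tail} and the choice of $\varrho$,
\[
\mathbb P(X>t\mid f_+)\le\sum_{m\ge1}(3n^3)^me^{-(t+\varrho m)/(32\sigma^2)}=e^{-t/(32\sigma^2)} .
\]
Thus $\EE[X\mid f_+]\le32\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Let $\tau:=20\sigma|\log\sigma|^{1/2}$, with $\sigma$ small. We proceed in two steps.

\smallskip
\emph{Step 1. We show that $f_+-u_c\in\mathscr N_\tau$ with probability at least $1-8\sigma^{20}$.}
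We have $f_+-u_c=\eta_++\zeta$, where $\zeta:=\bar u-u_c$. On the pixels that do not meet $\Gamma$, $|\zeta|\le Ch$, and on the others $|\zeta|\le C$. Inside a dyadic square $L$ with $r_L\ge h$, the set $\Gamma$ meets at most $Cr_L/h$ pixels. Hence $\|\zeta\|_{L^1(L)}\le Chr_L$, and this is also true when $r_L<h$. With \eqref{eq:projL1}, we obtain
\begin{equation}\label{eq:zeta}
\|\zeta\|^2\le Ch\le C\sigma^{4/3},\qquad\|\zeta\|_*\le Ch\le\sigma .
\end{equation}

Choose an orthonormal basis of the affine functions on each dyadic square of side at least $h$. This gives at most $4h^{-2}\le4\sigma^{-8}$ functions $\varphi$. Let $G$ be the event that $|\int_Q\eta_+\varphi\dd z|\le\sigma(112|\log\sigma|)^{1/2}$ for all of them. It depends only on $f_+$, and $\mathbb P(G^c)\le8\sigma^{20}$ by \eqref{eq:tail}. Since $\eta_+$ is constant on pixels, smaller squares do not increase $\|\eta_+\|_*$. Thus, on $G$,
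\[
\|\eta_+\|_*\le19\sigma|\log\sigma|^{1/2},\qquad\|\eta_+\|\le h^{-1}\|\eta_+\|_*\le\tau\sigma^{-4}\le\tfrac12\tau^{-4}.
\]
Together with \eqref{eq:zeta}, this proves the claim.

\smallskip
\emph{Step 2. We bound the infimum in Lemma~\ref{lem:oracle}.}
On $G$, we use the weight $\theta\in\mathscr W_\tau\subset\mathscr W_\sigma$ given by Theorem~\ref{thm:cells}(a) for $\mu=\tau^{-2/(s+1)}$. By \eqref{eq:zeta} and $\frac{2s}{s+1}\le\frac43$, the infimum is at most
\[
C\tau^{\frac{2s}{s+1}}|\log\sigma|^2+C\sigma^{4/3}+C\varrho\,\tau^{-\frac2{s+1}}|\log\sigma|\le C\sigma^{\frac{2s}{s+1}}|\log\sigma|^3 .
\]
On $G^c$, we use the weight with one cell and all values equal to $1$. Comparison with $(u,w)=(0,0)$ gives $\|u_\theta[f_+]\|\le2\|f_+\|$, so the infimum is at most $C(1+\|\eta_+\|^2)$. We have $\EE\|\eta_+\|^4\le C(\sigma/h)^4\le C\sigma^{-12}$. By the Cauchy--Schwarz inequality, $G^c$ contributes at most $C\sigma^4$ to the expectation.

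The theorem now follows from Lemma~\ref{lem:oracle}, \eqref{eq:zeta}, and $\varrho\ge\sigma^2$.
\end{proof}

\subsection{Number of cells and box constraint}

We now prove that the refinement cannot be stopped much earlier than in our construction. An admissible noise can move an edge by a distance of order $\tau$. Below this scale, the position of the edge must be encoded in the weights, and we can count how many positions they are able to encode.

\begin{proof}[Proof of Theorem~\ref{thm:cells}(b)]
In this proof, constants depend only on $s$ and $K$. Let $M$ be the least integer such that
\[
M\ge C_2\max\{\tau^{-1/s},\ m\log(m/\tau)\},
\]
where $C_2\ge8$ will be chosen large. Fix a nonzero function $0\le\varphi\in C_c^\infty(0,1)$. For $\mathbf a\in\{0,1\}^M$, let $u^{\mathbf a}$ be the characteristic function of
\[
\Big\{(x,y)\in Q:\ y>\tfrac12+M^{-s}\sum_{k=1}^{M}\mathbf a_k\,\varphi(Mx-k+1)\Big\}.
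\]
If $\varphi$ is small in $C^2$, then $u^{\mathbf a}\in\mathcal C^s(2)\subset\mathcal C^s(A)$ for all $M$ and $\mathbf a$. Two such images differ only in a horizontal strip of height $M^{-s}$. By \eqref{eq:projL1}, $\|u^{\mathbf a}-u^{\mathbf a'}\|_*\le CM^{-s}$. Hence, for $C_2$ large,
\begin{equation}\label{eq:confuse}
u^{\mathbf a}-u^{\mathbf a'}\in\mathscr N_\tau\qquad\text{for all }\mathbf a,\mathbf a' .
\end{equation}
By the Varshamov--Gilbert bound (see \cite{Tsy}), there is a set $\mathscr A\subset\{0,1\}^M$ of at least $2^{M/8}$ words, any two of which differ in at least $M/8$ places. So there is $c_1\in(0,1)$, depending only on $\varphi$, such that with $d:=c_1M^{-s}$,
\begin{equation}\label{eq:packing}
\|u^{\mathbf a}-u^{\mathbf a'}\|\ge3\sqrt d\qquad\text{for distinct }\mathbf a,\mathbf a'\in\mathscr A .
\end{equation}

Set $\eps:=d\tau^{2K}/3$ and divide $[\tau^K,\tau^{-K}]$ into at most $C|\log\tau|/\eps$ intervals whose endpoints have ratio at most $1+\eps$. Call two of the weights in the statement equivalent if they have the same partition, and corresponding values are either both infinite or in the same interval. The logarithm of the number of equivalence classes is at most
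\[
Cm\log(M/\tau)=Cm\log(M/m)+Cm\log(m/\tau)\le CM\,\frac{1+\log C_2}{C_2}.
\]
For $C_2$ large, there are thus fewer than $2^{M/8}$ classes.

Let $\theta$ and $\theta'$ be equivalent and let $\|f\|\le1$. Then $E_{\theta}\le(1+\eps)E_{\theta'}\le(1+\eps)^2E_\theta$. Inserting a minimizer of $E_{\theta'}$ in \eqref{eq:strong}, and using $\min E_\theta\le E_\theta[0,0]\le\tau^{-K}/2$, we get
\begin{equation}\label{eq:round}
\|u_\theta[f]-u_{\theta'}[f]\|^2\le2\tau^{-K}\cdot3\eps\min E_\theta\le d .
\end{equation}

Suppose that each $u^{\mathbf a}$, $\mathbf a\in\mathscr A$, admits a weight as in the statement with $\Err_\tau<d$. Then two distinct words $\mathbf a,\mathbf a'$ have equivalent such weights $\theta,\theta'$. By \eqref{eq:confuse}, the datum $f:=u^{\mathbf a}$ is an admissible noisy version of both images. Hence, by \eqref{eq:round},
\[
\|u^{\mathbf a}-u^{\mathbf a'}\|\le\|u^{\mathbf a}-u_\theta[f]\|+\|u_\theta[f]-u_{\theta'}[f]\|+\|u_{\theta'}[f]-u^{\mathbf a'}\|<3\sqrt d,
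\]
which contradicts \eqref{eq:packing}. So some $u^{\mathbf a}$ has $\Err_\tau\ge c_1M^{-s}$ for all these weights. By the choice of $M$, this is the claim.
\end{proof}

We close by showing that Theorem~\ref{thm:minimax} also holds under a finite box constraint depending on $\sigma$.

\begin{remark}[finite weights]\label{rmk:finite}
Let $\theta^M$ be obtained from $\theta$ by replacing $\infty$ with $M$. The energies $E_{\theta^M}$ are lower semicontinuous and equi-coercive, and they increase to $E_\theta$ as $M\to\infty$. Hence $\min E_{\theta^M}\to\min E_\theta$. Inserting a minimizer of $E_\theta$ in \eqref{eq:strong} for $\theta^M$ then gives $u_{\theta^M}[f]\to u_\theta[f]$ in $L^2(Q)$. These maps are equi-Lipschitz in $f$, so the convergence is uniform on the compact set of pixel images with $\|f\|\le\sigma^{-5}$.

Only finitely many $\theta\in\mathscr W_\sigma$ have at most $\sigma^{-2}$ cells. Thus there is $M_0(\sigma)$ such that $\|u_{\theta^M}[f]-u_\theta[f]\|\le\sigma$ for all these $\theta$ and $f$, whenever $M\ge M_0(\sigma)$. This covers the weight and the data used on the event $G$. The rest of the proof of Theorem~\ref{thm:minimax} does not involve the value $\infty$. The theorem therefore remains true if $\infty$ is replaced by any $M\ge M_0(\sigma)$ throughout the scheme.
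\end{remark}

\end{document}
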